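\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof for Hamilton Powers of Eulerian Digraphs]{A Short Proof for Hamilton Powers\\ of Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof that every connected Eulerian digraph on $n$ vertices has a Hamiltonian $\lceil 4\sqrt{n}+2\rceil^{th}$ power. This implies the bound $\lceil \tfrac12 \sqrt{n}\log_2^2 n\rceil$ of Col\'on and Urschel, and is best possible up to a constant factor.
\end{abstract}

\maketitle

\section{Preliminaries}

Given a graph or digraph $G$, its $k^{th}$ power $G^k$ is obtained by joining each vertex to every other vertex that it can reach in at most $k$ steps. In the undirected setting, a bounded power suffices for Hamiltonicity: the cube if $G$ is connected \cite{karaganis,sekanina}, and the square if $G$ is two-connected \cite{fleischner}. For a strongly connected digraph, the exponent needed can be linear in the number $n$ of vertices \cite{schaar}. Col\'on and Urschel \cite{colon} showed that Eulerian digraphs lie between these extremes: the exponent $\lceil \tfrac12\sqrt{n}\log_2^2 n\rceil$ is always enough, while $\lfloor \sqrt{n}/2\rfloor$ need not be. Their upper bound combines edge estimates for acyclic and minimally Eulerian digraphs with a lexicographically extremal path decomposition and a recursion along a growing sequence of subgraphs. We replace these steps by one double count, which also removes the logarithmic factor.

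\begin{theorem}\label{thm:main}
Let $G$ be a connected Eulerian digraph on $n>1$ vertices. Then $G^k$ is Hamiltonian for $k=\lceil 4\sqrt{n}+2\rceil$, and also for $k=\lceil \tfrac12\sqrt{n}\log_2^2 n\rceil$.
\end{theorem}

As in \cite{colon}, the result comes from a stronger statement (Theorem \ref{thm:detail}), which splits a minimally Eulerian digraph into $n$ short directed paths linking its vertices in a cyclic order. We close with a lower bound of $\sqrt{n/2}$ for infinitely many $n$ (Example \ref{ex:lower}).

The proof cuts an Euler circuit into blocks and uses Hall's theorem to choose a different vertex from each block. This method is due to An, Kleinberg, and Shmoys \cite[Section 3]{an}, who applied it to circuits that visit each vertex only a few times. A minimally Eulerian digraph can have a vertex of outdegree $n-1$, so their degree bound does not give Theorem \ref{thm:main}. Our contribution is an edge weighting under which every vertex is light and every full-length block is heavy. It uses the fact that, in a linear order of the vertices, the forward edges at a vertex span different distances. Huang, Ma, Shapira, Sudakov, and Yuster \cite[Section 2]{huang} used this fact to bound feedback arc sets of Eulerian digraphs.

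\subsection{Notation, Definitions, and Basic Results}

As in \cite{colon}, digraphs $G=(V,A)$ are simple: there are no loops or parallel edges, although $uv$ and $vu$ may both be edges. The \emph{tail} of the edge $uv$ is $u$. Directed paths and cycles are called \emph{dipaths} and \emph{dicycles}. A \emph{trail} is a directed walk with no repeated edge, a \emph{circuit} is a closed trail, and the length of a trail is its number of edges. A connected digraph is \emph{Eulerian} if it has a circuit using all of its edges (an \emph{Euler circuit}). By Euler's theorem, this happens exactly when indegree equals outdegree at each vertex. We call a connected Eulerian digraph \emph{minimally Eulerian} if none of its proper spanning subgraphs is connected and Eulerian.

We use Hall's theorem \cite{hall} in the following form: if $S_1,\dots,S_t$ are finite sets and, for every $k$, any $k$ of them together contain at least $k$ elements, then there are distinct elements $s_1\in S_1,\dots,s_t\in S_t$.

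We also need a convenient order on the vertices. The argument below is the spanning tree observation with which Col\'on and Urschel begin their bound on the size of a minimally Eulerian digraph, with the tree directed towards its root.

\begin{proposition}\label{prop:order}
The vertices of an $n$-vertex minimally Eulerian digraph $G$ can be labeled $1,\dots,n$ so that each vertex $i$ is the tail of at most one edge $ij$ with $j<i$.
\end{proposition}

\begin{proof}
Fix a vertex $r$. Every other vertex has a dipath to $r$; choose the first edge of a shortest one. The chosen edges form a spanning tree $T$, with at most one edge leaving each vertex. If a dicycle used no edge of $T$, then deleting its edges would leave $G$ connected and Eulerian, contrary to minimality. So the edges outside $T$ form an acyclic digraph, and we can label the vertices so that each such edge $ij$ has $i<j$.
\end{proof}

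\section{A Proof of Theorem \ref{thm:main} and a Lower Bound}

We begin with the decomposition, which is Theorem 2.1 of \cite{colon} (in the arXiv numbering) with its polylogarithmic factor replaced by a bounded one.

\begin{theorem}\label{thm:detail}
Let $G$ be a minimally Eulerian digraph on $n>1$ vertices. Then its vertices can be listed as $v_1,\dots,v_n$, and its edges partitioned into dipaths $P_1,\dots,P_n$, so that $P_i$ runs from $v_i$ to $v_{i+1}$ (indices modulo $n$) and has length at most $\lceil 4\sqrt{n}+2\rceil$.
\end{theorem}

\begin{proof}
Label the vertices as in Proposition \ref{prop:order}. Let $\ell=\lceil 2\sqrt{n}\,\rceil+1$, so that $\binom{\ell}{2}>2n$, and give each edge $ij$ the weight
$$w(ij)=\max\{\ell+i-j,\,0\}.$$
Put $M=\ell^2-n>0$. Every trail $x_0x_1\cdots x_\ell$ of length $\ell$ has weight at least
\begin{equation}\label{ineq:trail}
\sum_{p=1}^{\ell}(\ell+x_{p-1}-x_p)=\ell^2+x_0-x_\ell>M.
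\end{equation}
Now consider the edges leaving a vertex $i$. Those $ij$ with $j>i$ have distinct values of $j-i$, so their weights sum to at most $(\ell-1)+\dots+1=\binom{\ell}{2}$. There is at most one other, and its weight is less than $\ell+n$. Hence the edges leaving $i$ have total weight less than
\begin{equation}\label{ineq:vertex}
\binom{\ell}{2}+\ell+n=\ell^2-\binom{\ell}{2}+n<M.
\end{equation}

Cut an Euler circuit of $G$ into consecutive nonempty trails, called \emph{blocks}, each of length $\ell$ except that the last may be shorter. By (\ref{ineq:trail}), any $k\ge1$ blocks of length $\ell$ have total weight more than $kM$. By (\ref{ineq:vertex}), their edges therefore have at least $k+1$ distinct tails. Since at most one block is shorter, and it is nonempty, the edges of any $k$ blocks have at least $k$ distinct tails. By Hall's theorem, we can mark one edge in each block so that the marked edges have distinct tails. For each vertex that is not yet the tail of a marked edge, mark any one edge leaving it.

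Exactly one marked edge now leaves each vertex. List the tails of the marked edges as $v_1,\dots,v_n$, in the order in which these edges occur on the circuit. Cutting the circuit just before each marked edge partitions it into trails $P_1,\dots,P_n$, with $P_i$ running from $v_i$ to $v_{i+1}$. As every block contains a marked edge, $P_i$ consists of one marked edge followed by unmarked edges from at most two blocks. Its length is thus at most
$$1+2(\ell-1)=2\lceil 2\sqrt{n}\,\rceil+1\le\lceil 4\sqrt{n}+2\rceil.$$
Finally, each $P_i$ is a dipath. Otherwise, deleting its portion between two visits to the same vertex would leave a shorter circuit that still passes through $v_1,\dots,v_n$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:detail} to a connected Eulerian spanning subgraph of $G$ with the fewest edges. Then $v_1v_2\cdots v_nv_1$ is a Hamilton dicycle of $G^k$ whenever no $P_i$ is longer than $k$. This holds for $k=\lceil 4\sqrt{n}+2\rceil$ and, as the $P_i$ are dipaths, for every $k\ge n-1$.

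Now let $k=\lceil\tfrac12\sqrt{n}\log_2^2n\rceil$. If $n\ge16$, then $k\ge\lceil 8\sqrt{n}\,\rceil\ge\lceil4\sqrt{n}+2\rceil$. If $4\le n\le16$, then $\log_2n\ge\sqrt{n}\ge2$, so $k\ge n$. If $n=2$ or $3$, then $k=1$ or $3$, respectively. In each case, no $P_i$ is longer than $k$.
\end{proof}

That the order $\sqrt{n}$ cannot be lowered was shown in \cite{colon}. The same pigeonhole argument gives a slightly better constant when applied to the digraphs $H(s,s-1)$, which were constructed for a different purpose in \cite[Section 3]{huang}.

\begin{example}\label{ex:lower}
For $s\ge3$, take disjoint sets $L_1,\dots,L_{s-1}$ of $s$ vertices each, with all edges from $L_j$ to $L_{j+1}$ for $1\le j\le s-2$. For $i=1,\dots,s$, add $s$ dipaths of length two from the $i^{th}$ vertex of $L_{s-1}$ to the $i^{th}$ vertex of $L_1$, each through a new vertex. Let $X$ be the set of these $s^2$ new vertices. The resulting digraph is connected and Eulerian, and has $n=2s^2-s$ vertices. Since $|X|>n/2$, every cyclic order of the vertices has two consecutive members of $X$. A dipath from one to the other passes through all of $L_1,\dots,L_{s-1}$, so its length is at least $s>\sqrt{n/2}$. Hence the $\lfloor\sqrt{n/2}\rfloor^{th}$ power is not Hamiltonian.
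\end{example}

\end{document}
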